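# Full Degrees of Freedom of the Interference Channel with Sublinear Transmitter and Receiver Cooperation

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much cooperation a $K$-user Gaussian interference channel needs in order to have all $K$ degrees of freedom (DOF). Each message is known to at most $M_t$ transmitters and is decoded from at most $M_r$ receive antennas. When the cooperating nodes are consecutive, the answer is known to be $M_t+M_r\ge K+1$. We show that freely chosen cooperation sets can be polynomially smaller. If messages may be split into parts with their own sets, the threshold is governed by the product of the two orders. The condition $M_tM_r\ge K$ is necessary for almost every channel, and $M_tM_r\ge(1+o(1))K$ is sufficient for every invertible channel when both orders grow faster than $\log K$. In particular, the smallest common order is $\sqrt K+O((K\log K)^{1/3})$. If messages may not be split, order $O(K^{0.955})$ is sufficient. Both schemes give exactly $K$ DOF by zero forcing over a finite symbol extension of a constant channel. Without the extension, zero forcing needs $M_t+M_r\ge K+1$ however the sets are chosen.

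## I. Introduction

A wireless network loses capacity to interference when its antennas are operated separately. At high signal-to-noise ratio, this loss is measured by the degrees of freedom (DOF), the pre-log factor of the sum capacity. Consider $K$ single-antenna transmitters and $K$ single-antenna receivers with generic gains. If either side cooperates fully, the channel matrix can be inverted and there are $K$ DOF. Without cooperation there are $K/2$ [1], [2].

Annapureddy, El Gamal and Veeravalli [3] introduced an intermediate model, the interference channel with coordinated multi-point (CoMP) transmission and reception. Each message is sent jointly by $M_t$ transmitters and decoded jointly from $M_r$ receivers. For sets of consecutive nodes, they proved that there are $K$ DOF if and only if

$$M_t+M_r\ge K+1. \tag{1}$$

Under (1), every message occupies more than half of the nodes on one side of the network. A free choice of sets was studied in [4] for $M_r=1$, but in that case $K$ DOF generically requires $M_t=K$ [3], [5]. These results leave open how much cooperation is needed for full DOF when both sides cooperate and the sets are free. In particular, they do not decide whether the order must be proportional to $K$. We show that it need not be, and we treat two versions of the problem.

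### A. Cooperation with Message Splitting

In the first version, a message may be divided into parts, and each part has its own transmit set and receive set. Splitting of this kind at the transmitters is standard in cache-aided interference networks [6], [7]. For a linear scheme, the constraint says that each data symbol is delivered to at most $M_t$ transmitters and is recovered by adding at most $M_r$ numbers, each supplied by one receiver. We find that the threshold for $K$ DOF is

$$M_tM_r=(1+o(1))K \tag{2}$$

whenever $\min(M_t,M_r)/\log K\to\infty$. Thus equal orders of about $\sqrt K$ replace the orders of about $K/2$ in (1).

The converse uses the outer bound argument of [3]. Achievability is the main contribution. We first write the inverse channel as a sum of sparse rank-one matrices, using the subset structure of coded caching [8]. This sum has more terms than there are signal dimensions, so it is not yet a communication scheme. We then remove the surplus terms by a recursion that adds only logarithmically many nodes to each set.

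### B. Cooperation without Message Splitting

In the second version, each user has one transmit set and one receive set, exactly as in [3]. We show that

$$M_t=M_r=O(K^{0.955}) \tag{3}$$

is sufficient. Hence the fraction of the network that must cooperate on a message tends to zero here as well. The proof applies the polynomial method of Alman and Williams [9] to the matrix that exchanges the node index with the time index. Its sparse-plus-low-rank decomposition is an instance of the non-rigidity of Kronecker powers [10]. The low-rank part is then removed exactly. A different device for removing a low-rank error, in wired networks and at the price of discarding sessions, appears in [11, Lemma 3.1]. We do not determine the best exponent in (3), which is at least $1/2$.

## II. System Model

The channel is

$$\mathbf Y(\tau)=\mathbf H\mathbf X(\tau)+\mathbf Z(\tau), \tag{4}$$

where $\tau$ is the time index, $\mathbf H\in\mathbb R^{K\times K}$ with $K\ge2$, and the noise entries are independent standard Gaussians. Each transmitter has average power at most $\rho$. The matrix $\mathbf H$ is constant, invertible and known at all nodes. We write $\mathbf G=\mathbf H^{-1}$. The rows of $\mathbf G$ are indexed by transmitters and its columns by receivers.

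There are $J$ independent uniform messages $W_1,\dots,W_J$. Message $W_j$ has a transmit set $\mathcal T_j\subseteq[K]$ and a receive set $\mathcal R_j\subseteq[K]$, with

$$|\mathcal T_j|\le M_t,\qquad |\mathcal R_j|\le M_r .$$

The codeword of transmitter $t$ is any function of $\{W_j:t\in\mathcal T_j\}$. The estimate of $W_j$ is any function of the outputs of the receivers in $\mathcal R_j$, and of nothing else. Rates $R_1,\dots,R_J$ are achievable if the error probability can be made to vanish. The DOF is $\limsup_{\rho\to\infty}C_\Sigma(\rho)/(\frac12\log\rho)$, where $C_\Sigma$ is the sum capacity.

We denote by $\eta(M_t,M_r)$ the largest DOF over all choices of sets with $J=K$. We denote by $\eta^{\mathrm s}(M_t,M_r)$ the supremum over all finite $J$ and all choices of sets. The latter describes message splitting: the $W_j$ are parts of the $K$ users' messages, and different parts of one message may use different nodes. Clearly

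$$\eta(M_t,M_r)\le\eta^{\mathrm s}(M_t,M_r)\le K .$$

Both quantities equal $K$ if $M_t\ge K$ or $M_r\ge K$.

Throughout, $[n]=\{1,\dots,n\}$, the $\mathbf e_i$ are standard basis vectors, and $\mathbf I_N$ is the $N\times N$ identity. In $\mathbb R^n\otimes\mathbb R^N$, the first factor indexes nodes and the second indexes time slots. The *support* of a vector in this space is the set of nodes at which it has a nonzero entry. We identify $(\mathbf A\otimes\mathbf I_N)\oplus(\mathbf A\otimes\mathbf I_{N'})$ with $\mathbf A\otimes\mathbf I_{N+N'}$.

## III. Degrees of Freedom with Message Splitting

This section proves (2). We give the scheme first and the converse afterwards.

*Definition 1:* Let $\mathbf A$ be an $n\times n$ matrix. A *decomposition* of $\mathbf A\otimes\mathbf I_N$ is an identity

$$\mathbf A\otimes\mathbf I_N=\sum_{j=1}^{L}\mathbf v_j\mathbf f_j^{T}.$$

Its *dimension* is $nN$ and its *excess* is $L-nN$. A term has *order* $(a,b)$ if the support of $\mathbf v_j$ has at most $a$ nodes and that of $\mathbf f_j$ has at most $b$ nodes. The decomposition has order $(a,b)$ if every term does. Zero terms are allowed, so the excess can always be increased.

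*Lemma 1:* Suppose that $\mathbf G\otimes\mathbf I_N$ has a decomposition with excess zero. Let $\mathcal T_j$ contain the support of $\mathbf v_j$, and let $\mathcal R_j$ contain the support of $\mathbf f_j$. Then each of the $KN$ messages achieves the rate $\frac1{2N}\log\rho-O(1)$.

*Proof:* Let $\mathbf V$ and $\mathbf F$ have columns $\mathbf v_j$ and $\mathbf f_j$. They are square and $\mathbf V\mathbf F^T=\mathbf G\otimes\mathbf I_N$, so both are invertible. Therefore

$$\mathbf F^T(\mathbf H\otimes\mathbf I_N)\mathbf V=\mathbf F^T(\mathbf V\mathbf F^T)^{-1}\mathbf V=\mathbf I_{KN}. \tag{5}$$

Over $N$ slots, send $\sum_j\mathbf v_ju_j$, where $u_j$ is a code symbol of $W_j$ with power $\rho/\|\mathbf V\|^2$. This meets the power constraints, and only the transmitters in $\mathcal T_j$ need $u_j$. Decoder $j$ applies $\mathbf f_j^T$, which uses only the receivers in $\mathcal R_j$. By (5), it obtains $u_j$ in Gaussian noise of variance $\|\mathbf f_j\|^2$. ∎

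The next lemma trades excess for additional coordinates.

*Lemma 2:* Let

$$\mathbf B=\begin{bmatrix}\mathbf B_{11}&\mathbf B_{12}\\ \mathbf B_{21}&\mathbf B_{22}\end{bmatrix}$$

be a square matrix of size $D+e$, where $\mathbf B_{11}$ is $D\times D$ and invertible. If $\mathbf B_{11}=\sum_{j=1}^{D+e}\mathbf v_j\mathbf f_j^T$, then there are $\mathbf v_j',\mathbf f_j'\in\mathbb R^e$ such that

$$\mathbf B=\sum_{j=1}^{D+e}\begin{bmatrix}\mathbf v_j\\ \mathbf v_j'\end{bmatrix}\begin{bmatrix}\mathbf f_j\\ \mathbf f_j'\end{bmatrix}^T .$$

*Proof:* Write $\mathbf B_{11}=\mathbf V_0\mathbf L_0$, where $\mathbf V_0$ has columns $\mathbf v_j$ and $\mathbf L_0$ has rows $\mathbf f_j^T$. Since $\mathbf B_{11}$ is invertible, $\mathbf L_0$ has full column rank. Choose $\mathbf C$ so that $[\mathbf L_0\ \ \mathbf C]$ is square and invertible, and put

$$\mathbf E=\mathbf B_{11}^{-1}(\mathbf B_{12}-\mathbf V_0\mathbf C),\qquad \mathbf L=[\,\mathbf L_0\ \ \ \mathbf C+\mathbf L_0\mathbf E\,].$$

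The matrix $\mathbf L$ arises from $[\mathbf L_0\ \ \mathbf C]$ by column operations, so it is invertible. It satisfies $\mathbf V_0\mathbf L=[\mathbf B_{11}\ \ \mathbf B_{12}]$. Hence

$$\mathbf B=\begin{bmatrix}\mathbf V_0\\ [\mathbf B_{21}\ \ \mathbf B_{22}]\,\mathbf L^{-1}\end{bmatrix}\mathbf L .$$

Expanding this product as columns times rows proves the lemma. ∎

To construct a first decomposition, we split the identity into two parts. One part moves a vector onto a prescribed small set of nodes. The other has few terms, all of them sparse.

*Lemma 3:* Let $0\le\ell<n$ and $N=\binom n\ell$, and index the time slots by the $\ell$-subsets $S$ of $[n]$. There are symmetric matrices $\mathbf P,\mathbf Q$ with $\mathbf P+\mathbf Q=\mathbf I_{nN}$ and the following properties.

1. For every $\mathbf u\in\mathbb R^n$ and every $S$, the support of $\mathbf P(\mathbf u\otimes\mathbf e_S)$ is contained in $S$.
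2. $\mathbf Q$ is a sum of at most $nN/(\ell+1)$ terms $\mathbf z\mathbf z^T$, each $\mathbf z$ being supported on $\ell+1$ nodes.

*Proof:* For each $(\ell+1)$-subset $U$ of $[n]$, define

$$\mathbf z_U=\sum_{p\in U}\mathbf e_p\otimes\mathbf e_{U\setminus\{p\}}.$$

Let $\mathbf Q=\sum_U\mathbf z_U\mathbf z_U^T$ and $\mathbf P=\mathbf I-\mathbf Q$. The number of sets $U$ is $N(n-\ell)/(\ell+1)$, which gives the second property.

If $p\in S$, then $\mathbf e_p\otimes\mathbf e_S$ occurs in no $\mathbf z_U$, so $\mathbf P$ fixes it. If $p\notin S$, it occurs only for $U=S\cup\{p\}$, and

$$\mathbf P(\mathbf e_p\otimes\mathbf e_S)=-\sum_{p'\in S}\mathbf e_{p'}\otimes\mathbf e_{U\setminus\{p'\}}.$$

In both cases the support lies in $S$. The first property follows by linearity. ∎

For the next two lemmas, fix an invertible $n\times n$ matrix $\mathbf A$ and positive integers $\ell<a\le n$ and $b\le n$. Set

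$$\varepsilon=\frac1{\ell+1}+\frac{\lceil n/a\rceil}{b}. \tag{6}$$

*Lemma 4:* For some $N_1$, the matrix $\mathbf A\otimes\mathbf I_{N_1}$ has a decomposition of order $(a,b)$ and excess $\lfloor\varepsilon D\rfloor$, where $D=nN_1$. Moreover, $D$ of its terms have order $(\ell,1)$.

*Proof:* Index the slots by pairs $(S_1,S_2)$ of subsets of $[n]$ with $|S_1|=\ell$ and $|S_2|=b-1$. For $i=1,2$, let $\mathbf P_i,\mathbf Q_i$ be the matrices of Lemma 3 acting on the node index and on $S_i$, and acting as the identity on the other slot index. With $\bar{\mathbf A}=\mathbf A\otimes\mathbf I_{N_1}$, we have

$$\bar{\mathbf A}=\mathbf P_1\bar{\mathbf A}+\mathbf Q_1\bar{\mathbf A}\mathbf P_2+\mathbf Q_1\bar{\mathbf A}\mathbf Q_2 . \tag{7}$$

We expand the three summands in turn, using the fact that $\bar{\mathbf A}$ does not change either slot index.

The first summand is $\sum_{\mathbf e}(\mathbf P_1\bar{\mathbf A}\mathbf e)\mathbf e^T$, where $\mathbf e=\mathbf e_p\otimes\mathbf e_{S_1}\otimes\mathbf e_{S_2}$ runs over the standard basis. The left vector is supported in $S_1$ and the right vector on $\{p\}$. This gives $D$ terms of order $(\ell,1)$.

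For the second summand, write $\mathbf Q_1=\sum\mathbf z\mathbf z^T$ with $\mathbf z=\mathbf z_U\otimes\mathbf e_{S_2}$. The resulting terms are $\mathbf z(\mathbf P_2\bar{\mathbf A}^T\mathbf z)^T$. All nonzero entries of $\bar{\mathbf A}^T\mathbf z$ have second slot index $S_2$, so $\mathbf P_2\bar{\mathbf A}^T\mathbf z$ is supported in $S_2$. This gives at most $D/(\ell+1)$ terms of order $(\ell+1,b-1)$.

For the third summand, write $\mathbf Q_2=\sum\mathbf z\mathbf z^T$ with at most $D/b$ vectors $\mathbf z$, each supported on $b$ nodes. Partition $[n]$ into $\lceil n/a\rceil$ sets of size at most $a$, and split each vector $\mathbf Q_1\bar{\mathbf A}\mathbf z$ accordingly. This gives at most $\lceil n/a\rceil D/b$ terms of order $(a,b)$.

The excess is thus an integer no larger than $\varepsilon D$. Add zero terms to make it $\lfloor\varepsilon D\rfloor$. ∎

The terms of order $(\ell,1)$ are much sparser than the rest. We now use them as the additional coordinates in Lemma 2.

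*Lemma 5:* For every $k\ge1$ there is an $N$ such that $\mathbf A\otimes\mathbf I_N$ has a decomposition of order $(a+(k-1)\ell,\ b+k-1)$ and excess at most $\varepsilon^knN$.

*Proof:* Let $\bar{\mathbf A}=\sum_{j=1}^{D+e}\mathbf v_j\mathbf f_j^T$ be the decomposition of Lemma 4. Here $e=\lfloor\varepsilon D\rfloor\ge1$, because $D\ge n\ge\ell+1$. Lemma 2 gives

$$\bar{\mathbf A}\oplus\mathbf I_e=\sum_{j=1}^{D+e}(\mathbf v_j\oplus\mathbf v_j')(\mathbf f_j\oplus\mathbf f_j')^T .$$

For any vectors $\mathbf v,\mathbf f$, multiply on the left by $\mathbf I_D\oplus(\mathbf v\otimes\mathbf I_e)$ and on the right by $\mathbf I_D\oplus(\mathbf f\otimes\mathbf I_e)^T$. We obtain

$$\bar{\mathbf A}\oplus(\mathbf v\mathbf f^T\otimes\mathbf I_e)=\sum_{j=1}^{D+e}\big(\mathbf v_j\oplus(\mathbf v\otimes\mathbf v_j')\big)\big(\mathbf f_j\oplus(\mathbf f\otimes\mathbf f_j')\big)^T. \tag{8}$$

The $j$th left vector in (8) is supported in the union of the supports of $\mathbf v_j$ and $\mathbf v$. The same holds for the right vectors.

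We prove by induction that there is a decomposition of the stated order with the following properties: its dimension is at least $D^k$, its excess is exactly $e^k$, and it has $D^k$ marked terms of order $(k\ell,k)$. The lemma then follows from $e^k\le\varepsilon^kD^k$. The case $k=1$ is Lemma 4.

Given the decomposition for $k$, take its Kronecker product with $\mathbf I_e$. Each term $\mathbf v\mathbf f^T$ becomes $\mathbf v\mathbf f^T\otimes\mathbf I_e$, a sum of $e$ terms with the same supports. The excess is now $e^{k+1}$.

For each marked term $\mathbf v\mathbf f^T$, adjoin a copy of $\bar{\mathbf A}$ on $N_1$ new time slots. Expand this copy together with $\mathbf v\mathbf f^T\otimes\mathbf I_e$ by (8). The operation replaces $e$ terms by $D+e$ terms and increases the dimension by $D$, so it leaves the excess unchanged. The total matrix is again the Kronecker product of $\mathbf A$ with an identity.

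After all $D^k$ operations, the dimension is at least $D^{k+1}$. Every term has order $(a+k\ell,\ b+k)$. Each operation turns the $D$ terms of order $(\ell,1)$ in Lemma 4 into terms of order $((k+1)\ell,\ k+1)$. Marking these $D^{k+1}$ terms completes the induction. ∎

*Theorem 6:* Let $n=K-1$, and let $\ell,a,b,k$ be positive integers with $\ell<a\le n$, $b\le n$ and

$$\left(\frac1{\ell+1}+\frac{\lceil n/a\rceil}{b}\right)^k\le\frac1n .$$

Then $\eta^{\mathrm s}(a+k\ell,\ b+k)=K$ for every invertible $\mathbf H$.

*Proof:* The first $n$ columns of $\mathbf G$ are linearly independent. We may therefore renumber the transmitters so that the leading $n\times n$ submatrix $\mathbf A$ of $\mathbf G$ is invertible. Lemma 5 gives a decomposition of $\mathbf A\otimes\mathbf I_N$ with excess at most $N$, which we increase to exactly $N$.

Apply Lemma 2 with $\mathbf B=\mathbf G\otimes\mathbf I_N$, $\mathbf B_{11}=\mathbf A\otimes\mathbf I_N$ and $e=N$. The additional coordinates all belong to node $K$, so each support grows by at most one node. We obtain a decomposition of $\mathbf G\otimes\mathbf I_N$ with order $(a+k\ell,\ b+k)$ and excess zero. Lemma 1 applies. ∎

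Assigning $N$ of the $KN$ parts to each user gives every user one DOF. For example, take $K=1000$ and $(\ell,a,b,k)=(3,60,68,10)$. Then $\varepsilon=1/2$, and $M_t=90$, $M_r=78$ are sufficient.

For the converse we use the following bound. It is the argument of [3, Theorem 1] for sets of $K-1$ nodes, written for an arbitrary number of messages.

*Lemma 7:* Suppose that $G_{tr}\ne0$, and let $\mathcal J=\{j:t\in\mathcal T_j,\ r\in\mathcal R_j\}$. Every achievable rate tuple satisfies

$$\sum_{j\notin\mathcal J}R_j\le\frac{K-1}2\log(1+\rho)+c, \tag{9}$$

where $c$ depends only on $\mathbf H$.

*Proof:* Partition the indices outside $\mathcal J$ into $\mathcal A=\{j:r\notin\mathcal R_j\}$ and $\mathcal B=\{j:r\in\mathcal R_j,\ t\notin\mathcal T_j\}$. For a code of length $\nu$, let $Y_r$ be the output sequence of receiver $r$, and let $Y_{-r}$ collect the other output sequences. A genie reveals $W_{\mathcal J}$. Fano's inequality gives

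$$\nu\sum_{j\notin\mathcal J}R_j\le I(W_{\mathcal A\cup\mathcal B};Y_{-r}\mid W_{\mathcal J})+I(W_{\mathcal A\cup\mathcal B};Y_r\mid Y_{-r},W_{\mathcal J})+o(\nu).$$

By the power constraints, the first term is at most $\nu\big(\frac{K-1}2\log(1+\rho)+c_1\big)$, with $c_1$ depending only on $\mathbf H$.

The messages $W_{\mathcal A}$ are decoded from $Y_{-r}$, so $H(W_{\mathcal A}\mid Y_{-r})=o(\nu)$. The second term is therefore at most

$$h(Y_r\mid Y_{-r},W_{\mathcal J},W_{\mathcal A})-h(Z_r)+o(\nu). \tag{10}$$

Transmitter $t$ knows no message in $\mathcal B$, so $X_t$ is determined by $(W_{\mathcal J},W_{\mathcal A})$. Multiplying (4) by row $t$ of $\mathbf G$ gives

$$G_{tr}Y_r=X_t-\sum_{i\ne r}G_{ti}Y_i+\sum_iG_{ti}Z_i .$$

Hence (10) is at most $\frac\nu2\log\big(\sum_iG_{ti}^2/G_{tr}^2\big)+o(\nu)$. Divide by $\nu$ and let $\nu\to\infty$. ∎

*Corollary 8:* If $\mathbf G$ has no zero entry and $M_tM_r<K$, then

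$$\eta^{\mathrm s}(M_t,M_r)\le\frac{K^2(K-1)}{K^2-M_tM_r}<K .$$

*Proof:* Add (9) over all $K^2$ pairs $(t,r)$. Each rate appears at least $K^2-M_tM_r$ times. ∎

The two bounds agree asymptotically.

*Theorem 9:* For every $\delta>0$ there is a constant $C$ such that, for all $K$ and all invertible $\mathbf H$,

$$\min(M_t,M_r)\ge C\ln K\quad\text{and}\quad M_tM_r\ge(1+\delta)K\quad\Longrightarrow\quad\eta^{\mathrm s}(M_t,M_r)=K .$$

If $\mathbf G$ has no zero entry, as is the case for almost every $\mathbf H$, then $M_tM_r\ge K$ is necessary. In that case the smallest $M$ with $\eta^{\mathrm s}(M,M)=K$ satisfies

$$\sqrt K\le M\le\sqrt K+O\big((K\ln K)^{1/3}\big).$$

*Proof:* Necessity is Corollary 8. For sufficiency we may assume $M_t,M_r\le K-1$. For an integer $s\ge4$, put

$$\ell=s-1,\qquad k=\lceil s\ln K\rceil,\qquad a=M_t-sk,\qquad b=M_r-k .$$

Suppose that

$$\min(a,b)\ge s\qquad\text{and}\qquad(1-3/s)\,ab\ge K. \tag{11}$$

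Then $\varepsilon\le\frac1s+\frac K{ab}+\frac1b\le1-\frac1s$, so $\varepsilon^k\le1/K$. Theorem 6 gives $\eta^{\mathrm s}(M_t,M_r)=K$.

Given $\delta$, choose $s$ with $(1-3/s)(1-1/s)^2(1+\delta)\ge1$, and let $C=2s^3$. Since $k\le2s\ln K$, the hypothesis gives $\min(M_t,M_r)\ge s^2k$. Thus $a\ge(1-1/s)M_t$ and $b\ge(1-1/s)M_r$, and (11) holds.

For equal orders and large $K$, take $s=\lceil(\sqrt K/\ln K)^{1/3}\rceil$ and $M=\lceil\sqrt{K/(1-3/s)}\,\rceil+sk$. Then (11) holds and

$$M=\sqrt K+O(\sqrt K/s+s^2\ln K)=\sqrt K+O\big((K\ln K)^{1/3}\big).\qquad∎$$

Although the channel is the same in every slot, the scheme cannot do without the symbol extension.

*Theorem 10:* For almost every $\mathbf H$, a solution of (5) in which the columns of $\mathbf V$ have supports of size at most $M_t$ and those of $\mathbf F$ have supports of size at most $M_r$ requires

$$N\big(N(M_t+M_r)-1\big)\ge K .$$

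In particular, $N=1$ requires (1) for every choice of sets.

*Proof:* Equation (5) is equivalent to $\mathbf G\otimes\mathbf I_N=\sum_{j=1}^{KN}\mathbf v_j\mathbf f_j^T$. Fix $N$ and the supports. Each term ranges over a semialgebraic set of dimension at most $N(M_t+M_r)-1$. The map $\mathbf G\mapsto\mathbf G\otimes\mathbf I_N$ is linear and injective. Hence the matrices $\mathbf G$ that have such a decomposition form a semialgebraic set of dimension at most $KN(N(M_t+M_r)-1)$. If the stated inequality fails, this dimension is less than $K^2$ and the set is null. There are countably many choices of $N$ and supports, and matrix inversion preserves null sets. ∎

## IV. Degrees of Freedom without Message Splitting

This section proves (3).

*A. System Model*

We now take $J=K$. To use Lemma 1, we need a decomposition of $\mathbf G\otimes\mathbf I_N$ whose $KN$ terms form $K$ groups of $N$. All left vectors of group $j$ must be supported in one set $\mathcal T_j$, and all right vectors in one set $\mathcal R_j$. User $j$ then carries the $N$ streams of its group and obtains one DOF. The construction of Section III uses far more than $K$ different sets, so we start from a different decomposition.

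*B. Main Results*

Let $\mathbf S$ be the exchange matrix on $\mathbb R^n\otimes\mathbb R^n$, defined by $\mathbf S(\mathbf e_x\otimes\mathbf e_y)=\mathbf e_y\otimes\mathbf e_x$. Every $n\times n$ matrix $\mathbf A$ satisfies

$$\mathbf A\otimes\mathbf I_n=\mathbf S(\mathbf I_n\otimes\mathbf A)\mathbf S. \tag{12}$$

The middle factor acts separately at each node. All the cooperation is therefore contained in $\mathbf S$, which does not depend on the channel. We approximate $\mathbf S$ by the method of [9].

*Lemma 11:* Let $m\ge3$ and $n\le2^m$. Label the elements of $[n]$ by distinct binary strings of length $m$. There is a matrix $\tilde{\mathbf S}$ with

$$\operatorname{rank}(\mathbf S-\tilde{\mathbf S})\le2\cdot2^{1.865m}$$

whose entry in row $(x,y)$ and column $(x',y')$ is zero unless the labels of $x$ and $x'$ are within Hamming distance $0.37m$.

*Proof:* It suffices to treat $n=2^m$. The general case follows by taking the principal submatrix indexed by the pairs of labels in use.

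Let $\mathbf S_i$ exchange the $i$th bit of $x$ with the $i$th bit of $y$. These are commuting involutions whose product is $\mathbf S$. On its two bits, $\mathbf S_i$ has eigenvalue $1$ with multiplicity three and eigenvalue $-1$ with multiplicity one. Put

$$\mathbf\Lambda=\sum_{i=1}^m\frac{\mathbf I-\mathbf S_i}2 .$$

This matrix is diagonalizable. Its eigenvalue $z\in\{0,\dots,m\}$ has multiplicity $\binom mz3^{m-z}$, and $\mathbf S$ acts on the corresponding eigenspace as $(-1)^z$.

Let $\phi$ be a polynomial of degree at most $0.37m$ that equals $(-1)^z$ at all integers $z$ in $[0.08m,0.45m]$. Set $\tilde{\mathbf S}=\phi(\mathbf\Lambda)$. This is a linear combination of products of at most $0.37m$ of the $\mathbf S_i$, so it has the required zero entries.

The difference $\mathbf S-\tilde{\mathbf S}$ vanishes on every eigenspace with $z$ in the interval. Its rank is therefore at most $4^m$ times the probability that a binomial variable with parameters $m$ and $1/4$ falls outside the interval. The binary relative entropies, in bits, satisfy

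$$D(0.08\,\|\,0.25)>0.139,\qquad D(0.45\,\|\,0.25)>0.135 .$$

By the Chernoff bound, the probability is at most $2\cdot2^{-0.135m}$. ∎

*Theorem 12:* For every invertible $\mathbf H$, we have $\eta(M_t,M_r)=K$ whenever

$$\min(M_t,M_r)\ge270\,K^{0.955}.$$

A symbol extension of length at most $K$ is sufficient, and every user obtains one DOF.

*Proof:* If $270K^{0.955}\ge K$, full cooperation is allowed. Otherwise put

$$m=\lceil\log_2K\rceil,\quad r=\lceil32K^{0.865}\rceil,\quad q=\lceil K^{0.045}\rceil,\quad w=q^2r,\quad n=K-w .$$

Then $w\le132K^{0.955}<K/2$. Renumber the transmitters so that the leading $n\times n$ submatrix $\mathbf A$ of $\mathbf G$ is invertible. We use $N=n$ time slots.

By (12),

$$\mathbf A\otimes\mathbf I_n=\tilde{\mathbf S}(\mathbf I_n\otimes\mathbf A)\tilde{\mathbf S}+\mathbf\Delta, \tag{13}$$

where

$$\mathbf\Delta=(\mathbf S-\tilde{\mathbf S})(\mathbf I_n\otimes\mathbf A)\mathbf S+\tilde{\mathbf S}(\mathbf I_n\otimes\mathbf A)(\mathbf S-\tilde{\mathbf S}).$$

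Lemma 11 gives

$$\operatorname{rank}\mathbf\Delta\le4(2K)^{1.865}\le16K^{1.865}\le rn .$$

Expand the first summand of (13) as

$$\sum_{x\in[n]}\sum_{y\in[n]}\big(\tilde{\mathbf S}(\mathbf e_x\otimes\mathbf A\mathbf e_y)\big)\big(\tilde{\mathbf S}^T(\mathbf e_x\otimes\mathbf e_y)\big)^T .$$

For fixed $x$, the $n$ terms form a group. All its vectors are supported in the Hamming ball of radius $0.37m$ about $x$. The binary entropy of $0.37$ is less than $0.951$, so this ball has at most $2K^{0.951}$ nodes.

For the second summand, partition $[n]$ into $q$ sets of size at most $\lceil n/q\rceil\le2K^{0.955}$. This divides $\mathbf\Delta$ into $q^2$ blocks, each of rank at most $rn$. Write each block as a sum of $rn$ terms supported in that block, and arrange them in $r$ groups of $n$. This produces $w$ further groups.

We now have a decomposition of $\mathbf A\otimes\mathbf I_n$ into $n+w=K$ groups of $n$ terms. Its excess is $wn$. Apply Lemma 2 with $\mathbf B=\mathbf G\otimes\mathbf I_n$ and $e=wn$. The resulting decomposition has excess zero, and every support grows only within the common set $\{n+1,\dots,K\}$.

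Each group therefore uses at most $2K^{0.955}+w\le134K^{0.955}$ transmitters, and at most as many receivers. Lemma 1 completes the proof. ∎

Combining Theorem 12 with Corollary 8 gives the following.

*Corollary 13:* For almost every $\mathbf H$, the smallest $M$ with $\eta(M,M)=K$ satisfies

$$\sqrt K\le M\le\lceil270K^{0.955}\rceil .$$

In particular, $M/K\to0$.

For consecutive sets, the corresponding limit is $1/2$ by (1). The constants in Theorem 12 have not been optimized, and the theorem improves on (1) only for very large $K$.

Finally, both schemes extend to fading channels.

*Corollary 14:* Theorems 6 and 12 remain true when the matrices $\mathbf H(\tau)$ are i.i.d. with a density and are known causally at all nodes.

*Proof:* Almost surely, $\mathbf H$ and the required leading submatrix of $\mathbf G$ are invertible. No renumbering is then needed, so the length $N$ and the cooperation sets do not depend on $\mathbf H$.

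For $B>0$, let $\mathcal H_B$ consist of the matrices with $\|\mathbf H\|\le B$ for which (5) has a solution that respects these sets and satisfies $\|\mathbf V\|,\|\mathbf F\|\le B$. The set $\mathcal H_B$ is compact, and its probability tends to one as $B\to\infty$. Partition it into finitely many measurable cells of diameter at most $\rho^{-1/2}$.

Use a separate code on the slots that fall in each cell. Group these slots $N$ at a time, and use the $\mathbf V,\mathbf F$ of one fixed matrix in the cell. Take independent Gaussian symbols $u_j$ of power $\rho/B^2$. The $j$th filter output is $u_j$ plus an error whose second moment is bounded independently of $\rho$. Its mutual information with $u_j$ is therefore at least $\frac12\log\rho-O(1)$, uniformly over the cells. This gives $K\Pr(\mathbf H\in\mathcal H_B)$ DOF. Now let $B\to\infty$. ∎

## V. Conclusions

We have studied the cooperation needed to give a Gaussian interference channel its full DOF. The condition $M_t+M_r\ge K+1$ is necessary for consecutive sets, and for zero forcing in a single slot, but not in general. With message splitting, the asymptotically exact threshold is $M_tM_r=K$ once both orders grow faster than $\log K$. Without splitting, a polynomially vanishing fraction of the network is still sufficient.

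The best exponent without splitting remains open, between $1/2$ and $0.955$. So does the threshold with splitting when one of the orders is $O(\log K)$. Our split scheme also uses a very long symbol extension, and it would be useful to know how closely the bound of Theorem 10 can be approached.
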